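\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\MAC}{\mathrm{MAC}}

\title{A Short Proof for Two-Facility Location with MAC Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barak, Gupta and Talgam-Cohen (2024) gave a strategyproof mechanism for placing
two facilities on a line when each agent's location is predicted, but a
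$\delta$-fraction of the predictions may be arbitrarily wrong. Their main theorem
bounds its expected approximation ratio by $3.6+O(\delta)$.

We give a short, self-contained proof of this theorem, for the same mechanism.
The first facility is analyzed by folding the line at the midpoint of two centers
and then swapping one center. The second is analyzed by one inequality for a pair
of agents, which holds in every metric space. These two arguments replace the two
technical appendices of the original proof.
\end{abstract}

\section{Introduction}

Mechanism design with predictions asks how a designer can use unreliable side
information about strategic agents~\cite{ABGOT22,XL22}. In facility location,
the agents report where they are, and the designer opens facilities so as to
minimize the total distance from the agents to their nearest facility. Barak,
Gupta and Talgam-Cohen~\cite{BGT24} study this problem with \emph{mostly
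approximately correct} (MAC) advice: there is one prediction per agent, and
nothing is promised about a $\delta$-fraction of them.

\paragraph{The mechanism.}
For two facilities on a line, the mechanism of~\cite{BGT24} splits the predictions
into two clusters, neither of them tiny, and opens the first facility $h$ at the
center of the larger one. It opens the second at a report drawn with probability
proportional to its distance from $h$. The expected approximation ratio is
$3.6+O(\delta)$.

\paragraph{The difficulty.}
When one optimal cluster is tiny, the predictions may miss it altogether. The two
predicted clusters then cut the large optimal cluster in two, and yet $h$ has to
serve all of it well.

\begin{example}[A plausible but poor first facility]\label{ex:poor}
Put $t$ agents at $-1$, $2t$ at $0$, $t$ at $1$, and one at a distant point $M$.
The optimal cost is $2t$. Ignoring the distant agent, the centers $-1$ and $1$ can
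split the agents into two equal clusters, with each center a median of its own
cluster. However, if $h=-1$, the expected cost tends to $8t$ as $M\to\infty$, for a
ratio of $4$.
\end{example}

So a ratio below $4$ needs more than the fact that $h$ is a median of half the
points. The original proof goes through four relative positions of the predicted
and optimal centers. It divides the hardest position into subcases, and cuts the
large cluster into five pieces that are estimated separately.

\begin{question}\label{q:main}
Is there a direct argument for the $3.6+O(\delta)$ guarantee?
\end{question}

We show that there is.

\subsection{Our Results}

We prove that the mechanism of~\cite{BGT24}, with its parameters unchanged, is
strategyproof and has expected approximation ratio at most $3.6+1376\,\delta$ for
$\delta\le 1/400$ (Theorem~\ref{thm:main}). This is the main theorem
of~\cite{BGT24}, which also assumes that $\delta$ is small, with the constants made
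explicit. We have not optimized them. The proof invokes no earlier result, and two
of its ingredients come out stronger than before:

\begin{enumerate}
\item The bound for the \emph{second facility}, proved in~\cite{BGT24} on the line,
holds in every metric space (Theorem~\ref{thm:second}).
\item The robustness factor for \emph{balanced $k$-medians} drops from
$1+\frac{4k}{b-2-2k}$ to $1+\frac{4}{b-4}$, where $b$ is the balance parameter
(Theorem~\ref{thm:balanced}).
\end{enumerate}

\subsection{Our Techniques}

\paragraph{Folding and swapping.}
We analyze the first facility using the predictions alone, so the position of the
second optimal center never enters. Moving the two predicted centers symmetrically
about their midpoint preserves the clusters. Hence half the distance between them
is a median of the data folded at the midpoint. This supplies the counts that we
need. A single swap, which replaces $h$ by the point it is compared with, then rules
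out Example~\ref{ex:poor} and gives a factor of $1.8$. The resulting inequality is a
sum of bounded terms, so wrong predictions are accounted for once, at the end.

\paragraph{Pairing agents.}
The expected cost of proportional sampling is a sum over ordered pairs: one agent is
sampled and the other pays. Adding the two orders of a pair gives a symmetric
expression, which the triangle inequality bounds directly. This replaces the
three-term decomposition and the line-specific quadratic estimates
of~\cite[Appendix~D]{BGT24}.

\subsection{Related Work}

\paragraph{Facility location with MAC advice.}
The model, the mechanism and the intermediate constants $1.8$, $2$ and $3$ are due
to~\cite{BGT24}. We keep their distinction between balanced and unbalanced optima.
Our proof of Theorem~\ref{thm:balanced} is a shortening of their Hausdorff-distance
argument. The main new step is Lemma~\ref{lem:key}, which together with
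Theorem~\ref{thm:big} replaces~\cite[Appendix~C]{BGT24}.

\paragraph{Two facilities without predictions.}
The best deterministic ratio on the line is $n-2$~\cite{PT13,FT14}. Lu, Sun, Wang and
Zhu~\cite{LSWZ10} introduced the Proportional mechanism, whose ratio is $4$.
Lemma~\ref{lem:sp} is theirs, and we include a proof for completeness. Recently, Ma
and Peng~\cite{MP26} obtained $11/3$ by mixing Proportional with a second rule, Global
Pair, and Jia~\cite{Jia26} obtained $(74+4\sqrt3)/23\approx3.519$ on the line from
such a mixture. Jia's theorem implies that \emph{some} strategyproof mechanism has
ratio below $3.6$, even without advice, but it gives no bound for the mechanism studied
here. The mixture approach needs the strategyproofness of two sampling rules and an
instance-dependent cost bound for each, and then trades the two bounds off. Here
there is one sampling step, and both of its properties take a paragraph.

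\paragraph{Techniques from clustering.}
Symmetrizing over pairs appears in the analysis of $k$-means++ by Makarychev, Reddy
and Shan~\cite{MRS20}. Ma and Peng~\cite{MP26} sum a similar inequality over triples to
analyze Global Pair. See~\cite{KN26} for tight bounds on repeated
distance-proportional sampling. Comparing a solution with a single swap is the standard
tool of local search for $k$-medians~\cite{AGKMMP04}.

\section{Preliminaries}

Let $(V,d)$ be a metric space and $n\ge2$. For $X\in V^n$ and a tuple $F$ of centers,
write $d(z,F)=\min_{f\in F}d(z,f)$ and $\cost(X,F)=\sum_i d(x_i,F)$. Let $\OPT(X)$ be
the least cost of two centers. We use the elementary fact that
$t\mapsto\sum_i|z_i-t|$ is minimized exactly at the medians of the reals
$z_1,\dots,z_n$, that is, at those $t$ with at least $n/2$ of the $z_i$ in each of
$(-\infty,t]$ and $[t,\infty)$.

\subsection{Predictions and Mechanisms}

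The true locations are $X=(x_1,\dots,x_n)$ and the predictions are
$Y=(y_1,\dots,y_n)$.

\begin{definition}[MAC predictions]
$Y$ is $\MAC(\eps,\delta)$ for $X$ if $d(x_i,y_i)>\eps$ for at most $\delta n$
indices $i$.
\end{definition}

As in the main theorem of~\cite{BGT24}, we take $\eps=0$; Remark~\ref{rem:eps} treats
$\eps>0$. A mechanism receives $Y$, $\delta$ and the agents' reports, and the agents
cannot influence $Y$. It is \emph{strategyproof} if no agent can lower her expected
distance to the nearest facility by misreporting, whatever the predictions and the
other reports are.

\subsection{Balanced Solutions}

\begin{definition}[Balance]
A tuple $F=(f_1,\dots,f_k)$ is \emph{$\beta$-balanced for $X$} if $[n]$ has a partition
into clusters $C_1,\dots,C_k$, each of size at least $\beta n$, such that
$d(x_i,f_j)=d(x_i,F)$ for all $j$ and all $i\in C_j$.
\end{definition}

Centers may coincide, and a point with several nearest centers may be assigned to any
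of them.\footnote{On the line, a cheapest $\beta$-balanced pair exists for
$0<\beta\le1/3$. The balanced pairs form a closed set containing every $(t,t)$, and
bounding the cost bounds both centers, since each serves a point. For $\beta=0$ this is
the ordinary $2$-medians problem.}

\section{Robustness of Balanced \texorpdfstring{$k$}{k}-Medians}

We begin with the case in which the predictions locate all the centers well.

\begin{theorem}\label{thm:balanced}
Let $b>4$ and let $Y$ be $\MAC(0,\delta)$ for $X$. Let $G$ be a $b\delta$-balanced
$k$-tuple for $X$, and let $H$ be a cheapest $(b-1)\delta$-balanced $k$-tuple for $Y$.
Then $\cost(X,H)\le\frac{b}{b-4}\cost(X,G)$.
\end{theorem}

\begin{proof}
Each cluster of $G$ has at least $(b-1)\delta n$ correctly predicted agents. So $G$ is
$(b-1)\delta$-balanced for $Y$, and $\cost(Y,H)\le\cost(Y,G)$. Let $D$ be the largest
distance from a center of one tuple to the other tuple, that is, their Hausdorff
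distance. Then $|d(z,H)-d(z,G)|\le D$ for all $z$, so correcting the wrong predictions
gives
\[
\cost(X,H)-\cost(X,G)\le2\delta nD .
\]
Take a center attaining $D$. Within its own tuple, it is a nearest center for at least
$(b-2)\delta n$ true locations $x_i$. Each of them has $D\le d(x_i,H)+d(x_i,G)$ by the
triangle inequality, so
\[
(b-2)\delta nD\le\cost(X,H)+\cost(X,G).
\]
Eliminating $\delta nD$ gives $(b-4)\cost(X,H)\le b\cost(X,G)$.
\end{proof}

\section{The Randomized Mechanism for Two Facilities on a Line}

We analyze the two stages separately, in Sections~\ref{sec:second} and~\ref{sec:big},
and combine them in Section~\ref{sec:main}.

\subsection{The Second Facility}\label{sec:second}

In this subsection the metric space is arbitrary and the first facility $h$ is fixed.

\medskip
\begin{algorithm}[H]
\caption{Proportional sampling}\label{alg:second}
\KwIn{Reports $x_1,\dots,x_n$ and a facility $h$}
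Give report $i$ the weight $a_i=d(x_i,h)$\;
Return $x_i$ with probability $a_i/\sum_j a_j$ (return $h$ if all weights are zero)\;
\end{algorithm}

\begin{lemma}[\cite{LSWZ10}]\label{lem:sp}
Algorithm~\ref{alg:second} is strategyproof.
\end{lemma}

\begin{proof}
Consider an agent at $x$ with $a=d(x,h)>0$; if $a=0$ she always pays nothing. Let $W$ be
the total weight of the other reports, and let $c\le a$ be her expected cost when
truthful. Suppose she reports $z$, and put $a'=d(z,h)$ and $e=\min\{a,d(x,z)\}$. If
$W+a'=0$, she pays $a\ge c$. Otherwise, since being sampled when truthful costs her
nothing, her new expected cost is
\[
\frac{c\,(W+a)+a'e}{W+a'} .
\]
This is at least $c$ if $a'e\ge c(a'-a)$, which is clear for $a'\le a$. For $a'>a$,
multiply $a'\ge\max\{a,a'-a\}$ by $e\ge\min\{a,a'-a\}$ to get
$a'e\ge a(a'-a)\ge c(a'-a)$.
\end{proof}

\begin{theorem}\label{thm:second}
Let $f$ be the output of Algorithm~\ref{alg:second}. For every $g\in V$,
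\[
\E\big[\cost(X,(h,f))\big]\le\Phi(X,h,g):=\sum_i\min\{2d(x_i,h),\,3d(x_i,g)\}.
\]
\end{theorem}

\begin{proof}
Let $w_i$ be the $i$th term of $\Phi$, let $d_{ij}=d(x_i,x_j)$, and assume that
$\sum_ia_i>0$, since otherwise the cost is zero. The expected cost is
$\sum_{i<j}K_{ij}\big/\sum_ia_i$, where
\[
K_{ij}=a_i\min\{a_j,d_{ij}\}+a_j\min\{a_i,d_{ij}\}.
\]
It therefore suffices to show that $K_{ij}\le a_iw_j+a_jw_i$. If $w_i=2a_i$ or
$w_j=2a_j$, this follows from $K_{ij}\le2a_ia_j$. Otherwise
$w_i+w_j=3d(x_i,g)+3d(x_j,g)\ge3d_{ij}$. By symmetry assume $a_i\le a_j$. Since
$a_j\le a_i+d_{ij}$,
\[
K_{ij}\le a_id_{ij}+(a_i+d_{ij})\min\{a_i,d_{ij}\}\le3a_id_{ij}
\le a_i(w_i+w_j)\le a_iw_j+a_jw_i. \qedhere
\]
\end{proof}

\subsection{Robustness of the Big Cluster Center}\label{sec:big}

From now on $V=\R$. Ties in the next algorithm are broken by any rule that depends only
on the multiset of predictions.

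\medskip
\begin{algorithm}[H]
\caption{Big cluster center}\label{alg:big}
\KwIn{Predictions $Y\in\R^n$ and a parameter $\beta$}
Compute a cheapest $\beta$-balanced pair $H$ for $Y$\;
Return a center $h$ of $H$ that is a nearest center for at least $n/2$ predictions\;
\end{algorithm}
\medskip

We first compare $h$ with an arbitrary point $g\ne h$ on the predictions themselves. Say
that $y$ is \emph{behind $h$} if it lies on the closed half-line that starts at $h$ and
does not contain $g$.

\begin{lemma}\label{lem:key}
Let $\beta\le1/8$, let $h$ be the output of Algorithm~\ref{alg:big}, let $g\ne h$, and put
$r=|g-h|$. Then at least $n/4$ predictions are behind $h$, and
\begin{equation}\label{eq:key}
\sum_i\big(|y_i-h|-|y_i-g|\big)\le0.8\sum_i\min\{|y_i-g|,\,r\}.
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{eq:key} as $\Delta\le0.8\,T$, and let $s$ be the number of predictions behind
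$h$. Each of them contributes $-r$ to $\Delta$ and $r$ to $T$, so
\begin{equation}\label{eq:count}
\Delta\le(n-2s)\,r\qquad\text{and}\qquad T\ge sr .
\end{equation}
This proves the lemma if $s\ge3n/8$, so assume $s<3n/8$. Then $h$ is not a median of $Y$.
The other center $h'$ of $H$ differs from $h$, since otherwise moving both to a median
would lower the cost. Reflect the line so that $h<h'$. Let $m=(h+h')/2$ and
$A=\{i: y_i\le m\}$. The choice of $h$ gives $|A|\ge n/2$.

\smallskip\noindent\emph{Folding.}
For every $\rho\ge0$, the pair $(m-\rho,m+\rho)$ is balanced, with the same clusters as $H$,
and its cost is $\sum_i\big||y_i-m|-\rho\big|$. Hence $(h'-h)/2$ is a median of the
nonnegative numbers $|y_i-m|$. In other words, at least $n/2$ predictions lie in $[h,h']$,
and at least $n/2$ lie outside $(h,h')$. As $s<n/2$, the first fact forces $g>h$. The
second then shows that the number $s'$ of predictions in $[h',\infty)$ satisfies
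\begin{equation}\label{eq:fold}
s'\ge n/2-s>n/8\ge\beta n .
\end{equation}
Consequently $(u,h')$ is balanced for every $u\in[h,m]$: the center $u$ is nearest for the
predictions in $A$, and $h'$ is nearest for these $s'$ others. Thus
\begin{equation}\label{eq:swap}
\cost(Y,H)\le\cost(Y,(u,h'))\qquad\text{for all }u\in[h,m].
\end{equation}
Take $u=h+\eta$ for a small $\eta>0$. The $s$ predictions behind $h$ pay $\eta$ more, the
other $|A|-s$ predictions in $A$ pay $\eta$ less, and none of the rest pays more. So
$s\ge|A|/2\ge n/4$, which is the first claim.

\smallskip\noindent\emph{Swapping.}
To prove \eqref{eq:key} we may assume $g\le m$. Indeed, the $i$th term of $0.8\,T-\Delta$ is
\[
|y_i-g|+0.8\min\{|y_i-g|,\,g-h\}-|y_i-h| .
\]
As a function of $g\in[m,\infty)$ it is $1.8$-Lipschitz, and it has slope exactly $1.8$ when
$i\in A$. Since $|A|\ge n/2$, the sum is smallest at $g=m$.

So let $h<g\le m$, which means that $d(g,H)=r$. Every $y\in\R$ satisfies
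\[
d(y,H)-d(y,(g,h'))\ \ge\ r-2\min\{|y-g|,r\}+r\cdot\mathbf 1[y\ge h'] .
\]
For $y\ge h'$, both sides are zero. For other $y$ with $|y-g|\ge r$, the right side is $-r$,
and the swap moves a center by only $r$. For $|y-g|<r$, use $d(y,H)\ge r-|y-g|$ and
$d(y,(g,h'))\le|y-g|$.

Sum this inequality over the predictions. By \eqref{eq:swap} with $u=g$, we get
$2T\ge(n+s')\,r$. Applying \eqref{eq:fold}, $s\ge n/4$ and \eqref{eq:count} in turn,
\[
0.8\,T\ge(0.6\,n-0.4\,s)\,r\ge(n-2s)\,r\ge\Delta. \qedhere
\]
\end{proof}

The terms of \eqref{eq:key} are bounded by $r$ in absolute value, so the inequality carries
over to any set of true locations that nearly coincides with the predictions.

\begin{theorem}\label{thm:big}
Let $\delta\le1/400$, let $Y$ be $\MAC(0,\delta)$ for $X$, and let $h$ be the output of
Algorithm~\ref{alg:big} with $\beta=45\delta$. For every $C\subseteq[n]$ with
$|C|\ge(1-46\delta)n$ and every $g\in\R$,
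\[
\sum_{i\in C}|x_i-h|\le(1.8+688\,\delta)\sum_{i\in C}|x_i-g| .
\]
\end{theorem}

\begin{proof}
Assume $r=|g-h|>0$. Put $S=\sum_{i\in C}|x_i-g|$ and $P=\{i\in C:x_i=y_i\}$. At most
$47\delta n\le n/8$ indices lie outside $P$. By Lemma~\ref{lem:key}, at least $n/8$ agents
of $P$ are behind $h$, so $nr\le8S$. The function
\[
\varphi(z)=|z-h|-|z-g|-0.8\min\{|z-g|,r\}
\]
takes values in $[-1.8r,r]$, and $\sum_{i\in[n]}\varphi(y_i)\le0$ by \eqref{eq:key}.
Therefore
\[
\sum_{i\in C}|x_i-h|-1.8\,S\le\sum_{i\in C}\varphi(x_i)
\le\sum_{i\in C\setminus P}\varphi(x_i)-\sum_{i\notin P}\varphi(y_i)
\le(1+1.8\cdot47)\,\delta nr\le688\,\delta S. \qedhere
\]
\end{proof}

\subsection{The Two-Facility Mechanism}\label{sec:main}

The mechanism in~\cite[Section~5.3]{BGT24} uses $\beta=(b-1)\delta$, where $b$ is chosen so
that $1+\frac{4k}{b-2-2k}=1.2$ for $k=2$. This gives $b=46$.

\medskip
\begin{algorithm}[H]
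\caption{Predict-And-Choose-Proportionally~\cite{BGT24}}\label{alg:main}
\KwIn{Reports $X\in\R^n$, predictions $Y\in\R^n$, and $\delta$}
$h\gets$ Algorithm~\ref{alg:big} on $Y$ with $\beta=45\delta$\;
$f\gets$ Algorithm~\ref{alg:second} on $X$ and $h$\;
Return $(h,f)$\;
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $0\le\delta\le1/400$. Algorithm~\ref{alg:main} is strategyproof. If $Y$ is
$\MAC(0,\delta)$ for $X$, its expected cost is at most $(3.6+1376\,\delta)\OPT(X)$.
\end{theorem}

\begin{proof}
The reports do not affect $h$, so Lemma~\ref{lem:sp} gives strategyproofness. By
Theorem~\ref{thm:second}, it remains to find a point $g$ with
$\Phi(X,h,g)\le(3.6+1376\,\delta)\OPT(X)$. Let $(g_1,g_2)$ be an optimal pair for $X$, with
clusters $C_1,C_2$ such that $|C_1|\ge|C_2|$.

If $|C_2|\ge46\delta n$, let $g$ be the other center of the pair $H$ from which $h$ was
taken. Theorem~\ref{thm:balanced} with $b=46$ gives
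\[
\Phi(X,h,g)\le3\cost(X,H)\le\tfrac{23}{7}\OPT(X)\le3.6\OPT(X).
\]
If $|C_2|<46\delta n$, let $g=g_2$. Theorem~\ref{thm:big}, applied to $C_1$ and $g_1$, gives
\[
\Phi(X,h,g)\le2\sum_{i\in C_1}|x_i-h|+3\sum_{i\in C_2}|x_i-g_2|
\le(3.6+1376\,\delta)\OPT(X). \qedhere
\]
\end{proof}

\begin{remark}[Approximately correct predictions]\label{rem:eps}
Suppose that $Y$ is only $\MAC(\eps,\delta)$ for $X$, and put $c=3.6+1376\,\delta$. Obtain
$\widetilde X$ from $X$ by moving each agent with $|x_i-y_i|\le\eps$ to her prediction. Then
$Y$ is $\MAC(0,\delta)$ for $\widetilde X$, so the proof above gives a point $g$ with
$\Phi(\widetilde X,h,g)\le c\OPT(\widetilde X)\le c\,(\OPT(X)+\eps n)$. Each term of $\Phi$ is
$3$-Lipschitz in the agent's location. Hence the expected cost on $X$ is at most
$c\OPT(X)+(c+3)\eps n$.
\end{remark}

\section{Conclusion and Future Directions}

The ratio $3.6=2\cdot1.8$ has two sources. Proportional sampling doubles the cost of the
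cluster served by the first facility, and one swap shows that this cost is within a factor
$1.8+O(\delta)$ of optimal when the other cluster is tiny. Only the second step uses the
geometry of the line.

Any improvement of the constant $0.8$ in Lemma~\ref{lem:key} would improve the ratio. For
example, $0.75$ would give $3.5+O(\delta)$, which for small $\delta$ is below the bound
obtained without advice in~\cite{Jia26}. It would also be interesting to find a version of
the lemma for other metric spaces, where the rest of the proof already applies.

\end{document}
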